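\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Quaternion Sphere Packings and the Farey Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

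\begin{abstract}
We give a short, elementary proof of Sheydvasser's classification of the tangential, tangency-connected sphere collections attached to quaternion orders with Euclidean intersection. The proof uncovers two collections absent from the original list. Of the resulting twelve, exactly seven are superpackings of crystallographic packings.
\end{abstract}

\maketitle

\section{Introduction:}

Reflecting an integral Apollonian gasket repeatedly through its own circles produces a larger configuration, the superpacking of \cite{GLMWY}, whose bends (reciprocal radii) are still integers. Stange recognized this configuration as the orbit of the real line under $SL(2,\ZZ[i])$. She proved that the corresponding orbit for a general Bianchi group is connected exactly when the ring of integers is Euclidean \cite{Stange1}, and she found analogs of the gasket inside these orbits \cite{Stange2}. Kontorovich and Nakamura \cite{KN} supplied a vocabulary for such analogs, which we need only in dimension three.

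\begin{definition}
A \emph{packing} is a set $\cP$ of oriented spheres in $\RR^3 \cup \{\infty\}$ whose interiors are disjoint and have dense union. It is \emph{crystallographic} if the closure of the union of its spheres is the limit set of a discrete, geometrically finite reflection group $\Gamma$ acting on $\HH^4$. Its \emph{superpacking} is its orbit under the group generated by $\Gamma$ and the reflections through the spheres of $\cP$. It is \emph{super-integral} if, after one rescaling, every bend in the superpacking is an integer.
\end{definition}

\noindent The choice of $\Gamma$ does not affect the superpacking, because $\Gamma$ preserves $\cP$ and so normalizes the group generated by the reflections through its spheres.

Sheydvasser \cite{Packings} carried Stange's construction to $\RR^3$, using quaternion orders with an involution, and classified the orbits that are candidates to be superpackings. That proof first lists the orders prime by prime, building on \cite{Orders}. It then finds the angles between spheres by strong approximation in a spin group and by $2$-adic computations. Disconnectedness is proved by three different methods, according to the order: a congruence obstruction, ghost spheres, and the special pairs of Nica \cite{Nica}. Finally, two of the orbits are told apart using the classification of Boyd--Maxwell packings.

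The closest later work is \cite{Elementary}. It uses fundamental domains in hyperbolic space to decide uniformly when the relevant group is generated by elementary matrices, which can replace the three disconnectedness arguments. The orders for which this happens are enumerated algorithmically there and in \cite{Twisted}. Those results concern the group, and leave the other steps in place; the list of orders from \cite{Packings} is reused in \cite{LS}.

Here we prove the whole classification directly, with no localization, strong approximation, or machine computation. Hyperbolic space appears only in the last section, where the packings themselves are built.

\section{Summary of Main Results:}\label{Summary}

Let $H = \left(\frac{-m,-n}{\QQ}\right)$, where $m,n$ are square-free positive integers, and let $\ddagger$ be the involution of $H$ that fixes $1,i,j$ and negates $ij$. A $\ddagger$-\emph{order} is an order stable under $\ddagger$; it is \emph{maximal} if no larger $\ddagger$-order contains it. As in \cite{Packings}, a $\ddagger$-order $\OO$ has \emph{Euclidean intersection} if $m \in \{1,2,3,7,11\}$ and $\OO$ contains the ring of integers $R$ of $\QQ(i)$. The group
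\[
SL^\ddagger(2,\OO) = \left\{ \begin{pmatrix} a & b \\ c & d \end{pmatrix} \ \middle| \ a,b,c,d \in \OO, \ ab^\ddagger = ba^\ddagger, \ cd^\ddagger = dc^\ddagger, \ ad^\ddagger - bc^\ddagger = 1 \right\}
\]
acts by M\"obius transformations on $(\RR + \RR i + \RR j) \cup \{\infty\}$. When $j \in \OO$, the collection $\cS_{\OO,j}$ is defined as the orbit of the plane $\RR + \RR i$, oriented by $j$.

The collection is \emph{integral} if its bends become integers after one rescaling, and \emph{dense} if its union is dense. It is \emph{tangential} if no two of its spheres meet in a circle, and \emph{tangency-connected} if any two of its spheres are linked by a finite chain of tangencies. None of these properties depends on orientations.

\begin{theorem}\label{Main}
Let $\OO \ni j$ be a maximal $\ddagger$-order with Euclidean intersection. Then $\cS_{\OO,j}$ is integral and dense. It is tangential and tangency-connected if and only if $\OO = R + R\tau$, with $(m,n)$ and $\tau$ as follows.
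\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
(m,n) & \tau \\ \hline
(1,6) & \frac{1+i+j}{2} \\
(1,7) & \frac{1+j}{2}, \ \frac{i+j}{2} \\
(1,10) & \frac{1+i+j}{2} \\
(2,5) & \frac{1+i+j}{2}
\end{array}
\qquad
\begin{array}{l|l}
(m,n) & \tau \\ \hline
(2,26) & \frac{2 \pm i+j}{4} \\
(3,1) & j \\
(3,2) & j \\
(3,15) & \frac{\pm i+j}{3}
\end{array}
\qquad
\begin{array}{l|l}
(m,n) & \tau \\ \hline
(7,1) & j \\
(7,70) & \frac{\pm 2i+j}{7} \\
(7,91) & \frac{\pm i+j}{7} \\
(11,143) & \frac{\pm 3i+j}{11}
\end{array}
\]
Every entry does define a maximal $\ddagger$-order containing $j$. Two of these collections are conformally equivalent exactly when they have the same pair $(m,n)$.
\end{theorem}

The list in \cite[Theorem 2.1]{Packings} consists of the ten rows other than $(7,70)$ and $(7,91)$, written in $\ZZ$-bases. As rings with involution, the additional orders are isomorphic to those for $(2,5)$ and $(2,26)$; see Remark \ref{Isomorphisms}. Hence that list does contain every isomorphism class of $H,\OO$, and the original theorem follows from ours. However, the collection also depends on $j$. For instance, $(1,7)$ and $(7,1)$ give isomorphic algebras and inequivalent collections, so ``the same quaternion algebra'' in the original statement must mean the same pair $(m,n)$. Up to conformal equivalence, there are twelve collections rather than ten.

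Write $\hat{\cS}_{\OO,j}$ for the spheres of $\cS_{\OO,j}$ taken with both orientations. The companion result \cite[Theorem 2.2]{Packings} asserts that this is a superpacking in all ten of the original cases. That assertion fails for $(2,26)$, $(3,15)$ and $(11,143)$. We prove it in the other seven cases.

\begin{theorem}\label{Super}
Let $\OO$ be one of the orders in Theorem \ref{Main}. If $(m,n)$ is one of
\[
(1,6), \ (1,7), \ (1,10), \ (2,5), \ (3,1), \ (3,2), \ (7,1),
\]
then $\hat{\cS}_{\OO,j}$ is the superpacking of a super-integral crystallographic packing. In the other five cases it is not a superpacking.
\end{theorem}

The idea behind Theorem \ref{Main} is to apply the geometric conditions before listing any orders. The points of $\OO$ in $\RR^3$ form parallel translates of $R$, a distance $h$ apart. A determinant identity shows that a tangential collection has $h \geq 1$ (Section \ref{Intersections}). If it is also tangency-connected, then the unit balls around these points cover $\RR^3$, which bounds $h$ from above (Section \ref{Farey}). The few possibilities between the two bounds fit in one table (Section \ref{Classification}).

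\section{Notation:}

From now on, $\OO$ is a $\ddagger$-order with Euclidean intersection that contains $j$. Maximality is assumed only where stated.

\medskip
\begin{tabular}{ll}
$K$, $\CC$ & the fields $\QQ(i)$ and $\RR + \RR i$ inside $H \otimes \RR$; recall that $i^2 = -m$. \\
$\omega$ & $i$ if $m = 1,2$, and $(1+i)/2$ otherwise, so that $R = \ZZ[\omega]$. \\
$D$ & $4,8,3,7,11$ for $m = 1,2,3,7,11$; we put $\sqrt{-D} = \omega - \overline{\omega}$. \\
$R^\sharp$ & $R/\sqrt{-D}$, the set of $y \in K$ with $\tr(yR) \subset \ZZ$. \\
$|x|^2$, $\langle x,y \rangle$ & the reduced norm $x\overline{x}$ and the inner product $\frac{1}{2}\tr(x\overline{y})$. \\
$V$, $P$ & the space $\CC + \RR j$ fixed by $\ddagger$, and the sphere $\CC \cup \{\infty\}$. \\
$\Lambda$, $G$, $\cS$ & $\OO \cap V$, $SL^\ddagger(2,\OO)$, and $\cS_{\OO,j}$.
\end{tabular}
\medskip

\noindent Theorem \ref{Main} uses two classical facts. First, every point of $\CC$ is at distance less than $1$ from $R$; in particular, $R$ is a principal ideal domain. Second \cite{Ahlfors}, an element $\gamma = \sm{a}{b}{c}{d}$ of $SL^\ddagger(2, H \otimes \RR)$ has inverse $\sm{d^\ddagger}{-b^\ddagger}{-c^\ddagger}{a^\ddagger}$, and acts on $V \cup \{\infty\}$ by the M\"obius transformation $x \mapsto (ax+b)(cx+d)^{-1}$, which scales lengths at $x$ by $|cx+d|^{-2}$.

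\section{Orders and Their Layers:}

We begin by describing $\Lambda$.

\begin{lemma}\label{Layers}
We have $\Lambda = R \oplus \ZZ\tau$ with $\tau = z + j/k$, where $z \in R^\sharp$ and $k$ is the order of $z$ in $R^\sharp/R$. Put
\[
h = \sqrt{n}/k, \qquad \Delta = Dh^2.
\]
Then $\Delta$ is an integer, and $\Delta \equiv -D|z|^2 \pmod D$.
\end{lemma}

\begin{proof}
We have $\Lambda \cap \CC = R$, and the $j$-coordinates of $\Lambda$ form a group $\frac{1}{k}\ZZ$ with $k$ a positive integer. This gives $\tau$. Since $\tr(zr) = \tr(\tau r) \in \ZZ$ for $r \in R$, we have $z \in R^\sharp$. Next, $kz = k\tau - j \in R$. If $l \mid k$ and $lz \in R$, then $lj/k \in \OO$ has integral norm, so $l = k$ because $n$ is square-free. Finally, $\Delta = D|\tau|^2 - D|z|^2$, and $D|z|^2$ is the norm of $\sqrt{-D}\,z \in R$.
\end{proof}

We keep the notation $\tau,z,k,h,\Delta$, and call the sets $R + l\tau$, for $l \in \ZZ$, the \emph{layers} of $\Lambda$. The next lemma recovers the order from the layers in the cases that matter.

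\begin{lemma}\label{Maximal}
If $\beta = y + wj$ has integral norm, with $y \in R^\sharp$ and $w \in K^\times$, then $R + R\beta$ is an order. In particular, $R + R\tau$ is a $\ddagger$-order. If $\Delta$ is square-free, then $R + R\tau$ is a maximal $\ddagger$-order, and so equals $\OO$.
\end{lemma}

\begin{proof}
The first claim follows from $\beta^2 = \tr(y)\beta - |\beta|^2$ and $\beta r = \overline{r}\beta + (r - \overline{r})y$ for $r \in R$. The ring $R + R\tau$ is stable under $\ddagger$, which fixes its generators $\omega$ and $\tau$.

Let $\OO'$ be a $\ddagger$-order containing $R + R\tau$, with invariants $k', \Delta'$. Then $k \mid k'$ and $\Delta = (k'/k)^2\Delta'$, so $k' = k$ and $\OO' \cap V = \Lambda$. The map $x \mapsto x - x^\ddagger$ on $\OO'$ has kernel $\Lambda$, and its image is a subgroup of the cyclic group $\OO' \cap \QQ ij$. It sends $\omega\tau$ to $\sqrt{-D}\,j/k$. This element has square-free norm $\Delta$, so it generates the image. Thus $\OO' = \Lambda + \ZZ\omega\tau = R + R\tau$.
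\end{proof}

\section{Bends and Sphere Intersections:}\label{Intersections}

The bend of a sphere, and the way it meets $P$, can both be read from a matrix that carries it to $P$.

\begin{lemma}\label{Integral}
Every bend in $\cS$ lies in $\ZZ/\sqrt{n}$.
\end{lemma}

\begin{proof}
For $\gamma = \sm{a}{b}{c}{d} \in G$, the sphere $\gamma^{-1}P$ is cut out by
\[
f(x) = |cx+d|^2 \langle \gamma x, j \rangle = \langle (ax+b)\overline{(cx+d)}, j \rangle = \langle a\overline{c}, j \rangle |x|^2 + (\text{an affine function}).
\]
By the first expression, $|\nabla f| = \sqrt{n}$ on this sphere. By the last, its bend is therefore $\pm 2\langle a\overline{c}, j \rangle/\sqrt{n}$. The numerator is the trace of an element of $\OO$.
\end{proof}

\begin{lemma}\label{Determinant}
Write $\gamma \in G$ as $A + Bj$, where $A,B$ are matrices over $K$, and put $\delta(\gamma) = n\det B$. Then $\delta(\gamma)$ is real, and $P \cap \gamma^{-1}P$ is a circle if and only if $-1 < \delta(\gamma) < 0$. If this intersection is a single point, then the point lies in $K \cup \{\infty\}$.
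\end{lemma}

\begin{proof}
The $K$-components of the identities $ad^\ddagger - bc^\ddagger = 1$ and $d^\ddagger a - b^\ddagger c = 1$ are
\[
\det A - n \det B = 1, \qquad \det A - n \, \overline{\det B} = 1.
\]
So $\delta = \delta(\gamma)$ is real, and $\det A = 1 + \delta$.

Represent a point of $P$ by a nonzero column $v \in \CC^2$, and let $s,t$ be the entries of $\gamma v = Av + (B\overline{v})j$. The image of the point is $st^{-1} \in V \cup \{\infty\}$. Hence $s\overline{t} \in V$, and the image lies on $P$ exactly when $s\overline{t} \in \CC$. For $s = s_1 + s_2j$ and $t = t_1 + t_2j$, we have $s\overline{t} \in \CC + (s_2t_1 - s_1t_2)j$. It follows that
\[
s_2t_1 - s_1t_2 = \overline{v}^T M v, \qquad M = B^T \begin{pmatrix} 0 & 1 \\ -1 & 0 \end{pmatrix} A,
\]
is real for all $v$, and vanishes precisely on $P \cap \gamma^{-1}P$. Thus $M$ is a Hermitian matrix over $K$, with determinant $\delta(1+\delta)/n$. Its zero set is a circle exactly when the determinant is negative. The zero set is a single point exactly when $M$ has rank one, and that point is the kernel of $M$.
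\end{proof}

Since $G$ is transitive on $\cS$, the collection is tangential if and only if $\delta$ takes no value in $(-1,0)$.

\begin{corollary}\label{Tangential}
If $\cS$ is tangential, then $h \geq 1$, and every unit of $\OO$ lies in $K$ or in $Kj$. Conversely, if $h \geq 1$ and $\OO = R + R\tau$, then $\cS$ is tangential.
\end{corollary}

\begin{proof}
The matrix $\sm{1}{\tau}{0}{1}\sm{1}{0}{-\overline{\tau}}{1}$ has $\delta = -h^2$. For a unit $\beta = y + wj$, the matrix $\diag(\beta, \overline{\beta}^{\,\ddagger})$ has $\delta = -|wj|^2 = |y|^2 - 1$. This proves the first claim. If $\OO = R + R\tau$, then every $B$ has entries in $R/k$, so $\delta \in h^2R \cap \RR = h^2\ZZ$.
\end{proof}

\section{The Farey Graph and Covers by Unit Balls:}\label{Farey}

To study chains of tangent spheres, we pass to a graph on the points of tangency. For its counterpart over the Euclidean imaginary quadratic rings, see \cite{NNT}.

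\begin{definition}
The \emph{Farey graph} $\cF$ has vertices $g(\infty)$ and edges $\{g(\infty), g(0)\}$, for $g \in G$.
\end{definition}

The map $x \mapsto -x^{-1}$ swaps $0$ and $\infty$, so $G$ is transitive on ordered edges. An element of $G$ fixing $\infty$ has $c = 0$ and $a,d \in \OO^\times$, so it sends $0$ into $\Lambda$. As $G$ contains the translations by $\Lambda$, \emph{the neighbors of $\infty$ are exactly the points of $\Lambda$}.

For $\lambda \in \Lambda$, the commutative ring $\ZZ[\lambda]$ is fixed by $\ddagger$, so $SL(2,\ZZ[\lambda]) \subset G$. Thus $a/c$ and $b/d$ are adjacent vertices whenever $a,b,c,d \in \ZZ[\lambda]$ and $ad - bc = \pm 1$. In particular, the vertices on $P$ form the single orbit $K \cup \{\infty\}$ of $SL(2,R)$.

\begin{lemma}\label{Dense}
The vertices of $\cF$ are dense. Consequently, $\cS$ is dense.
\end{lemma}

\begin{proof}
Let $p$ be an odd prime and $\lambda \in \Lambda$. If $p \nmid |\lambda|^2$, choose integers with $u|\lambda|^2 - vp = 1$. The matrix $\sm{\lambda}{v}{p}{u\overline{\lambda}}$ shows that $\lambda/p$ is a vertex. For any $\lambda$, the monic quadratic $|\lambda + t|^2$ is nonzero modulo $p$ for some $t \in \{0,1,2\}$. So every point of $\Lambda/p$ is within $2/p$ of a vertex, and we let $p \to \infty$. Finally, the vertex $g(\infty)$ lies on the sphere $gP$.
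\end{proof}

The next theorem is a graph version of the criterion for elementary generation in \cite{Elementary}; compare \cite{Martin} for quadratic rings. We prove it by lowering the highest point of a walk. This strategy, and the relations for elements of norm at most $3$ that lie behind the detours below, go back to Cohn's work on presentations \cite{Cohn66,Cohn68}; see \cite{BJJKT} for a version with Clifford matrices.

\begin{theorem}\label{Cover}
If the open unit balls centered on $\Lambda$ cover $V$, then $\cF$ is connected. If $\cF$ is connected, then the closed unit balls centered on $\Lambda$ cover $V$.
\end{theorem}

\begin{proof}
The first claim is Euclid's algorithm. Given $g = \sm{a}{b}{c}{d} \in G$ with $c \neq 0$, choose $\lambda \in \Lambda$ at distance less than $1$ from $g^{-1}(\infty) = -c^{-1}d$. Then $g\sm{\lambda}{-1}{1}{0}$ sends $\infty$ to a neighbor of $g(\infty)$, and its lower left entry $c\lambda + d$ has smaller norm than $c$. After finitely many steps we reach $\infty$.

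For the second claim, suppose that $\cF$ is connected and that the closed balls do not cover $V$. By Lemma \ref{Dense}, some vertex $p \in V$ lies outside all of them. If $g \in G$ has first column $(a,c)$, give the vertex $g(\infty)$ the weight $|a - pc|^2$. This is well defined, since the vertex determines the column up to right multiplication by a unit. The weights are rational numbers with a common denominator. The vertex $p$ has weight $0$, the vertex $\infty$ has weight $1$, and every neighbor of $\infty$ has weight greater than $1$.

Choose a walk from $\infty$ to $p$ whose largest weight $\mu$ is as small as possible and, subject to this, occurs as few times as possible. Since $\mu > 1$, the last vertex of weight $\mu$ is not an end of the walk. Write this vertex as $g(\infty)$, with $g = \sm{a}{b}{c}{d}$ chosen so that the next vertex is $g(0)$. The preceding vertex is then $g(\lambda)$ for some $\lambda \in \Lambda$.

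Put $q = -(a - pc)^{-1}(b - pd)$. If $(x,y)$ is the first column of an element of $G$, then $g(xy^{-1})$ has weight
\[
|(a - pc)x + (b - pd)y|^2 = \mu\,|x - qy|^2.
\]
Applying this to $g(0)$ and $g(\lambda)$ gives $|q| < 1$ and $|\lambda - q| \leq 1$. Hence the integer $|\lambda|^2$ is at most $3$. In each case there is a path in $\cF$ from $0$ to $\lambda$ that avoids $\infty$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l}
|\lambda|^2 & \text{path} \\ \hline
0 & 0/1 \\
1 & 0/1, \ \ 1/\overline{\lambda} \\
2 & 0/1, \ \ 1/\overline{\lambda}, \ \ \lambda/1 \\
3 & 0/1, \ \ 1/\overline{\lambda}, \ \ \lambda/2, \ \ 2/\overline{\lambda}, \ \ \lambda/1.
\end{array}
\]
Indeed, consecutive fractions have determinant $\pm 1$. Each interior vertex $x/y$ of these paths equals $t\lambda$, where $t \in \{\frac13, \frac12, \frac23\}$ and $1 - t(1-t)|\lambda|^2 = |y|^{-2}$. Therefore
\[
|x - qy|^2 = |y|^2\,|t\lambda - q|^2 = |y|^2\left((1-t)|q|^2 + t|\lambda - q|^2 - t(1-t)|\lambda|^2\right) < 1.
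\]
Replace the segment $g(\lambda), g(\infty), g(0)$ of the walk by the image under $g$ of the reversed path. This removes an occurrence of $\mu$ and introduces only smaller weights, a contradiction.
\end{proof}

\begin{lemma}\label{Graphs}
If $\cS$ is tangential, then it is tangency-connected if and only if $\cF$ is connected.
\end{lemma}

\begin{proof}
Euclid's algorithm, run as above inside $SL(2,R)$, joins every vertex on $P$ to $\infty$. Hence the vertices on any one sphere lie in one component of $\cF$. By Lemma \ref{Determinant}, tangent spheres share a vertex. So if $\cS$ is tangency-connected, then $\cF$ is connected. Conversely, both ends of the edge $\{g(\infty), g(0)\}$ lie on $gP$, and two spheres through a common vertex are equal or tangent. Thus a walk in $\cF$ gives a chain of tangencies.
\end{proof}

\section{Classification of the Sphere Collections:}\label{Classification}

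One more lemma is needed, to tell the collections apart.

\begin{lemma}\label{Largest}
Suppose that $\cS$ is tangential. Then its planes are $P + l\tau$ for $l \in \ZZ$. Among the bounded spheres of $\cS$ tangent to $P$, the largest have diameter $1/h$, and their points of contact with $P$ are exactly the points of $R$.
\end{lemma}

\begin{proof}
Let $gP$ be a plane. After multiplying $g$ on the right by an element of $SL(2,R)$, we may assume that $g(\infty) = \infty$. Then $gP$ contains $g(0) \in \Lambda$, and it is parallel to $P$ because $\cS$ is tangential. This proves the first claim.

By Lemma \ref{Determinant}, a finite point of tangency on $P$ has the form $g(\infty) = a/c$, with $g = \sm{a}{b}{c}{d} \in SL(2,R)$. The spheres tangent to $P$ there are $g(P + l\tau)$ for $l \neq 0$. Since $g(x) = a/c - c^{-1}(x + d/c)^{-1}c^{-1}$, their diameters are $1/(|l|h|c|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
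Integrality and density are Lemmas \ref{Integral} and \ref{Dense}.

\medskip
\noindent\emph{The list is complete.} Suppose that $\OO$ is maximal and that $\cS$ is tangential and tangency-connected. Then $h \geq 1$ by Corollary \ref{Tangential}, and the closed unit balls centered on $\Lambda$ cover $V$ by Lemma \ref{Graphs} and Theorem \ref{Cover}. For $y \in R^\sharp$, put
\[
F(y) = D\left(1 - \dist(y,R)^2\right).
\]
Since $|y - r|^2 \equiv |y|^2 \pmod 1$ for $r \in R$, and $\dist(y,R) < 1$, the number $F(y)$ is the least positive residue of $-D|y|^2$ modulo $D$.

Consider the open segment that starts at $-y$ and runs perpendicularly from $P$ to $P + \tau$. As $h \geq 1$, only the balls centered on the layers $R$ and $R + \tau$ can meet it. They reach distances $\sqrt{F(y)/D}$ and $\sqrt{F(y+z)/D}$ from its two ends. Together with Lemma \ref{Layers}, this gives
\begin{equation}\label{Bounds}
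\Delta \equiv F(z) \pmod D, \qquad D \leq \Delta \leq \left(\sqrt{F(y)} + \sqrt{F(y+z)}\right)^2 \quad \text{for all } y \in R^\sharp.
\end{equation}
These conditions depend only on the class of $z$ in $R^\sharp/R$, up to multiplication by units of $R$. Table \ref{Cases} lists all such classes, and applies \eqref{Bounds} with a single $y$ for each $m$.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.1}
\begin{array}{l|l|c|c|c|c|l|l}
 & z & k & F(z) & F(y+z) & \Delta \leq & \Delta & n = k^2\Delta/D \\ \hline
m = 1, \ D = 4 & 0 & 1 & 4 & 2 & 8 & 4, \ 8 & 1, \ 2 \\
y = (1+i)/2, \ F(y) = 2 & 1/2 & 2 & 3 & 3 & 9 & \mathbf{7} & \mathbf{7} \\
 & (1+i)/2 & 2 & 2 & 4 & 11 & \mathbf{6}, \ \mathbf{10} & \mathbf{6}, \ \mathbf{10} \\ \hline
m = 2, \ D = 8 & 0 & 1 & 8 & 2 & 8 & 8 & 1 \\
y = (1+i)/2, \ F(y) = 2 & i/4 & 4 & 7 & 5 & 13 & - & - \\
 & 1/2 & 2 & 6 & 4 & 11 & - & - \\
 & (2+i)/4 & 4 & 5 & 7 & 16 & \mathbf{13} & \mathbf{26} \\
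 & i/2 & 2 & 4 & 6 & 14 & 12 & 6 \\
 & (1+i)/2 & 2 & 2 & 8 & 18 & \mathbf{10}, \ 18 & \mathbf{5}, \ 9 \\ \hline
m = D = 3 & 0 & 1 & 3 & 2 & 8 & \mathbf{3}, \ \mathbf{6} & \mathbf{1}, \ \mathbf{2} \\
y = i/3, \ F(y) = 2 & i/3 & 3 & 2 & 2 & 8 & \mathbf{5}, \ 8 & \mathbf{15}, \ 24 \\ \hline
m = D = 7 & 0 & 1 & 7 & 3 & 12 & \mathbf{7} & \mathbf{1} \\
y = 2i/7, \ F(y) = 3 & i/7 & 7 & 6 & 5 & 15 & \mathbf{13} & \mathbf{91} \\
 & 2i/7 & 7 & 3 & 5 & 15 & \mathbf{10} & \mathbf{70} \\
 & 3i/7 & 7 & 5 & 3 & 12 & 12 & 84 \\ \hline
m = D = 11 & 0 & 1 & 11 & 2 & 8 & - & - \\
y = 3i/11, \ F(y) = 2 & i/11 & 11 & 10 & 6 & 14 & - & - \\
 & 2i/11 & 11 & 7 & 8 & 18 & 18 & 198 \\
 & 3i/11 & 11 & 2 & 8 & 18 & \mathbf{13} & \mathbf{143} \\
 & 4i/11 & 11 & 6 & 6 & 14 & - & - \\
 & 5i/11 & 11 & 8 & 2 & 8 & - & -
\end{array}
\]
\caption{The values allowed by \eqref{Bounds}. Entries with square-free $\Delta$ are in bold.}
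\label{Cases}
\end{table}

For the twelve bold entries, Lemma \ref{Maximal} gives $\OO = R + R\tau$. Letting $z$ run over its unit multiples modulo $R$, we obtain exactly the orders in the theorem. The values $n = 9, 24, 84, 198$ are not square-free. It remains to exclude $(m,n) = (1,1), (1,2), (2,1)$ with $\tau = j$, and $(2,6)$ with $\tau = (i+j)/2$.

In these four cases $h^2 \leq 2$. The projection of $\OO$ to $Kj$ is a free $R$-module of rank one, so $\OO = R + R\beta$ with $\beta = x + wj$, where $x,w \in K$ and we may take $|x| < 1$. Write $j/k = rwj$ with $r \in R$. If $r$ is a unit, then $\OO = R + R\tau$. Otherwise $|wj|^2 \leq h^2/2 \leq 1$, so $|\beta|^2 < 2$ and $\beta$ is a unit. Corollary \ref{Tangential} then forces $x = 0$ and $h^2 = |r|^2 = 2$; that is, $(m,n) = (1,2)$ and $\OO = R + R\frac{j + ij}{2}$. Either way, $\OO$ is properly contained in $R + R\beta'$, where
\[
\beta' = \frac{1+i+j+ij}{2}, \qquad \frac{1+i+j}{2}, \qquad \frac{1+i+j}{2}, \qquad \frac{2+ij}{4}
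\]
in the four respective cases. Each $\beta'$ has norm $1$, so $R + R\beta'$ is an order by Lemma \ref{Maximal}. It is stable under $\ddagger$, since $\beta' + (\beta')^\ddagger$ lies in $R + Rj$. This contradicts the maximality of $\OO$.

\medskip
\noindent\emph{Orders in the same row are equivalent.} If $\OO, \OO'$ belong to one row, then $\OO' = R + R(\varepsilon z + j/k)$ for a unit $\varepsilon \in R$. Choose $u \in \CC$ with $u^2 = \varepsilon$. The map $x \mapsto uxu$ multiplies $\CC$ by $\varepsilon$ and fixes $j$, so $u\OO u = \OO'$. Since $u^{-1} = \varepsilon^{-1}u$, we have $u^{\pm 1}\OO u^{\pm 1} = \OO'$ for all choices of signs. Thus $\diag(u,u^{-1})$ conjugates $SL^\ddagger(2,\OO)$ onto $SL^\ddagger(2,\OO')$. It preserves $P$ with its orientation, so it carries $\cS_{\OO,j}$ onto $\cS_{\OO',j}$.

\medskip
\noindent\emph{Every row occurs.} Each listed $\tau$ has integral norm and $K$-component in $R^\sharp$. By Lemma \ref{Maximal} and Table \ref{Cases}, $R + R\tau$ is a maximal $\ddagger$-order with $h \geq 1$, and it contains $j = k\tau - kz$. So $\cS$ is tangential by Corollary \ref{Tangential}. By Theorem \ref{Cover} and Lemma \ref{Graphs}, it suffices to show that the open unit balls centered on $\Lambda$ cover $V$. We may take the first $\tau$ in each row, with the upper sign.

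Project $V$ along the real axis. As $1 \in \Lambda$, it is enough that the projected lattice have squared covering radius less than $3/4$. This plane lattice is triangulated by copies of the projection of the triangle $0, \omega, \tau$, and every point of a triangle is within the circumradius of some vertex. The projection of $x$ has squared length $D(x)/4$, where $D(x) = 4|x|^2 - \tr(x)^2$, and the projected triangle has area $\sqrt{\Delta}/4$. Its squared circumradius is therefore $D(\omega)D(\tau)D(\tau - \omega)/(64\Delta)$. So we need $D(\omega)D(\tau)D(\tau - \omega) < 48\Delta$, which holds in eleven cases:
\[
\begin{array}{l|l|l}
(m,n) & D(\omega)D(\tau)D(\tau - \omega) & 48\Delta \\ \hline
(3,1) & 3 \cdot 4 \cdot 7 = 84 & 144 \\
(3,15) & 3 \cdot 7 \cdot 8 = 168 & 240 \\
(1,6) & 4 \cdot 7 \cdot 7 = 196 & 288 \\
(3,2) & 3 \cdot 8 \cdot 11 = 264 & 288 \\
(1,7), \ (7,1) & 4 \cdot 7 \cdot 11 = 308 & 336 \\
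(2,5), \ (7,70) & 7 \cdot 7 \cdot 8 = 392 & 480 \\
(2,26), \ (7,91), \ (11,143) & 7 \cdot 8 \cdot 11 = 616 & 624.
\end{array}
\]
In the remaining case $(1,10)$, the lattice $R$ is square and $z$ is the center of a square. The squared distances $s,s'$ from any point of $\CC$ to $R$ and to $R + z$ thus satisfy $s + s' \leq 1/2$. Hence
\[
\left(\sqrt{1-s} + \sqrt{1-s'}\right)^2 \geq \tfrac{3}{2} + \sqrt{2} > \tfrac{5}{2} = h^2,
\]
and the open balls on two adjacent layers cover the slab between them.

\medskip
\noindent\emph{Different rows are inequivalent.} Let a M\"obius transformation $f$ carry one listed collection $\cS$ onto another, $\cS'$, with or without orientations. After composing with an element of $G'$, we may assume that $fP = P$. Then $f(\infty)$ is a point of tangency on $P$, so after composing with an element of $SL(2,R')$ we may also assume that $f(\infty) = \infty$. Now $f$ is a similarity, of ratio $\rho$ say. By Lemma \ref{Largest}, the spacing of the planes gives $\rho h = h'$, and the largest spheres tangent to $P$ give $\rho/h = 1/h'$. So $\rho = 1$ and $h = h'$. By the same lemma $f$ maps $R$ isometrically onto $R'$, so $D = D'$. The pair $(D,\Delta)$ determines the bold entry of Table \ref{Cases}.
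\end{proof}

\begin{remark}\label{Isomorphisms}
An order with basis $1,x,y,xy$, where $x,y \in V$, is determined as a ring with involution by the traces and norms of $x,y$ and by $\langle x,y \rangle$. Using upper signs, take $(x,y) = (\omega,\tau)$ for $(7,70)$ and $(7,91)$, and $(x,y) = (\tau,i)$ for $(2,5)$ and $(2,26)$. In all four cases $\tr x = 1$, $\tr y = 0$, and $|x|^2 = |y|^2 = 2$. Moreover, $\langle x,y \rangle = 1$ for $(7,70)$ and $(2,5)$, while $\langle x,y \rangle = 1/2$ for $(7,91)$ and $(2,26)$. The orders with lower signs are the conjugates of these by $j$. This gives the isomorphisms claimed in Section \ref{Summary}.

The two rows are lost in the proof of \cite[Theorem 10.1]{Packings}, which asserts that for $m = 7$ either $H$ ramifies at $7$ or $-mn$ is a non-square in $\QQ_7$. For $n = 70$ and $n = 91$, the number $(ij)^2 = -mn$ is a square in $\QQ_7$, and so $H$ also splits there.
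\end{remark}

\section{Crystallographic Packings:}

The seven pairs in Theorem \ref{Super} are those with $k \leq 2$, that is, with $2z \in R$. For them we follow the method of the Structure Theorem of Kontorovich and Nakamura \cite{KN}, giving the argument in full.

We use the following standard facts about a discrete reflection group on $\HH^4$ \cite{Vinberg}. Its mirrors are locally finite, and it permutes transitively the chambers into which they cut $\HH^4$. It is generated by the reflections in the walls of one chamber, and any subset of these walls bounds a fundamental polyhedron for the subgroup that it generates. A chamber of finite volume has finitely many facets, each of finite volume. We identify a sphere with the hyperplane of $\HH^4$ that it spans.

\begin{proof}[Proof of Theorem \ref{Super}]
Let $r_1, r_2, r_3$ be the reflections of $V$ that negate $1, i, j$ respectively. A superpacking is invariant under the reflection through any of its spheres, so if $\hat{\cS}_{\OO,j}$ is one, then $r_3$ preserves it. By Lemma \ref{Largest}, $\Lambda$ is the set of points where a plane of $\cS$ touches a sphere of $\cS$ of diameter $1/h$. Hence $r_3\Lambda = \Lambda$, and $2z = \tau + r_3\tau \in R$. This rules out five cases.

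Now suppose that $2z \in R$. Then $j\tau j^{-1} = \tau + \tr(z) - 2z \in \OO$. So $x \mapsto jxj^{-1}$ and $x \mapsto \overline{x}^{\,\ddagger}$ are automorphisms of $\OO$ commuting with $\ddagger$, and their restrictions $r_2$ and $r_2r_3$ to $V$ normalize $G/\{\pm 1\}$. So does $r_1r_2r_3 = -1$, which changes the signs of the entries $b$ and $c$. Adjoining $r_1,r_2,r_3$ to $G/\{\pm 1\}$ therefore gives a finite extension, which is discrete and preserves $\hat{\cS}_{\OO,j}$. Let $W$ be the subgroup generated by all the reflections in this extension.

The mirrors of $W$ include the spheres of $\cS$ and the six planes bounding the box with edges $1/2, i/2, j/2$. They also include the unit spheres centered on $\Lambda$, since $r_1(-x^{-1}) = x/|x|^2$. We showed above that $\Lambda$ has covering radius less than $1$. In the upper half-space, the region over the box and outside the unit hemispheres thus has height bounded below, and so has finite volume. It contains a chamber, so all chambers of $W$ have finite volume.

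Fix a closed chamber $C$. The hyperplanes of $\cS$ are pairwise disjoint, since $\cS$ is tangential. Let $\Omega$ be the closure of the component of their complement that contains the interior of $C$. Let $\cP$ consist of the spheres whose hyperplanes bound $\Omega$, with interiors facing away from $\Omega$. These interiors are disjoint. Every sphere of $\cS$ lies in the closure of one of them, so their union is dense by Lemma \ref{Dense}. Thus $\cP$ is a packing.

Let $\Gamma$ be generated by the reflections in those walls of $C$ that are not in $\cS$. It has a finite-sided fundamental polyhedron, so it is geometrically finite. The chambers in $\Omega$ are those reached from $C$ without crossing $\cS$, so $\Omega = \Gamma C$. The limit set of $\Gamma$ therefore avoids the interiors of the spheres of $\cP$. As these interiors have dense union, it lies in the closure of the union of the spheres. Conversely, each hyperplane bounding $\Omega$ is tiled by $\Gamma$-translates of the finitely many facets of $C$. Its stabilizer in $\Gamma$ acts on it with finite covolume, so the whole sphere lies in the limit set. Hence $\cP$ is crystallographic.

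Finally, the walls of $C$ that are in $\cS$ belong to $\cP$, so $\Gamma$ and the reflections through the spheres of $\cP$ generate $W$. The superpacking is thus $W\cP \subset \hat{\cS}_{\OO,j}$. Every sphere of $\cS$ is a wall of some chamber, so it occurs in $W\cP$, and reflecting it through itself supplies the other orientation. Therefore $W\cP = \hat{\cS}_{\OO,j}$, and $\cP$ is super-integral by Lemma \ref{Integral}.
\end{proof}

\begin{thebibliography}{GLM{\etalchar{+}}06}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[Ahl86]{Ahlfors}
L. V. Ahlfors, \emph{M\"obius transformations in $\RR^n$ expressed through $2 \times 2$ matrices of Clifford numbers}, Complex Variables Theory Appl. \textbf{5} (1986), 215--224.

\bibitem[BJJKT18]{BJJKT}
A. B\"achle, G. Janssens, E. Jespers, A. Kiefer, and D. Temmerman, \emph{A dichotomy for integral group rings via higher modular groups as amalgamated products}, arXiv:1811.12226.

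\bibitem[Coh66]{Cohn66}
P. M. Cohn, \emph{On the structure of the $GL_2$ of a ring}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{30} (1966), 5--53.

\bibitem[Coh68]{Cohn68}
P. M. Cohn, \emph{A presentation of $SL_2$ for Euclidean imaginary quadratic number fields}, Mathematika \textbf{15} (1968), 156--163.

\bibitem[GLMWY06]{GLMWY}
R. L. Graham, J. C. Lagarias, C. L. Mallows, A. R. Wilks, and C. H. Yan, \emph{Apollonian circle packings: geometry and group theory II. Super-Apollonian group and integral packings}, Discrete Comput. Geom. \textbf{35} (2006), 1--36.

\bibitem[KN19]{KN}
A. Kontorovich and K. Nakamura, \emph{Geometry and arithmetic of crystallographic sphere packings}, Proc. Natl. Acad. Sci. USA \textbf{116} (2019), 436--441; arXiv:1712.00147.

\bibitem[LS21]{LS}
M. Litman and A. Sheydvasser, \emph{Asymptotic density of Apollonian-type packings}, arXiv:2108.06358.

\bibitem[Mar22]{Martin}
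D. E. Martin, \emph{Fundamental polyhedra of projective elementary groups}, arXiv:2204.04790.

\bibitem[NNT26]{NNT}
H. Nakada, R. Natsui, and J. Thuswaldner, \emph{Farey graphs and geodesic expansions of complex continued fractions}, arXiv:2603.28468.

\bibitem[Nic11]{Nica}
B. Nica, \emph{The unreasonable slightness of $E_2$ over imaginary quadratic rings}, Amer. Math. Monthly \textbf{118} (2011), 455--462.

\bibitem[She16]{Orders}
A. Sheydvasser, \emph{Orders of quaternion algebras with involution}, arXiv:1612.07711.

\bibitem[She17]{Packings}
A. Sheydvasser, \emph{Quaternion orders and sphere packings}, arXiv:1708.03405. All statements and theorem numbers quoted here refer to the arXiv text.

\bibitem[She20]{Twisted}
A. Sheydvasser, \emph{The twisted Euclidean algorithm: applications to number theory and geometry}, arXiv:2001.06061.

\bibitem[She21]{Elementary}
A. Sheydvasser, \emph{Generating hyperbolic isometry groups by elementary matrices}, arXiv:2109.05054.

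\bibitem[Sta14]{Stange1}
K. E. Stange, \emph{Visualising the arithmetic of imaginary quadratic fields}, arXiv:1410.0417.

\bibitem[Sta15]{Stange2}
K. E. Stange, \emph{The Apollonian structure of Bianchi groups}, arXiv:1505.03121.

\bibitem[Vin85]{Vinberg}
\`E. B. Vinberg, \emph{Hyperbolic reflection groups}, Russian Math. Surveys \textbf{40} (1985), no. 1, 31--75.

\end{thebibliography}
\end{document}
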